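# Reachability in Networks of Reliable, Lossy and Gainy Channels with Tests: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of finite-state processes connected by unbounded fifo channels. Each channel is reliable, lossy, or gainy (subject to insertion errors). Each end of each channel is allowed either no tests, or emptiness and nonemptiness tests, or all regular tests on the channel contents. We classify all such topologies: reachability is elementary, $\mathbf F_{\omega^\omega}$-complete, or undecidable, according to a polynomial-time condition on the cycles of a labelled graph. In particular, emptiness and nonemptiness tests never change the class of a topology.

## 1. Introduction

*Channel systems* consist of finite-state processes that exchange messages through unbounded fifo queues. With reliable channels they are Turing-powerful [BZ83]. Reachability becomes decidable if all channels are *lossy* [AJ96], or if all are *gainy*, meaning that spurious messages can appear [CFP96].

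When several kinds of channels are present, the answer depends on the *topology* of the network. Chambart and Schnoebelen classified the topologies made of reliable and lossy channels [CS08a]. Their hardest decidable case is the *unidirectional channel system* (UCS), in which one reliable and one lossy channel lead from a sender to a receiver. It was solved through Post's Embedding Problem [CS07].

#### Tests on channels

Jančar, Karandikar and Schnoebelen [JKS15] let the two processes of a UCS inspect the channels. They proved that reachability stays decidable with emptiness and nonemptiness tests, and becomes undecidable with regular tests. They left open which tests cause undecidability, asking in particular about occurrence tests and about tests on the lossy channel only.

Their theorem concerns a single topology. The UCS owes its importance to the fact that other networks reduce to it, but those reductions reorder the steps of a run, and tests can forbid the reordering. For instance, a message need no longer be readable as soon as it is written. So the theorem does not say which *networks* can be verified in the presence of tests.

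#### Our contribution

We answer this question for all networks of reliable, lossy and gainy channels, with test rights chosen separately at each channel end (Theorem 4.1).

The criterion has a simple reading. What is read from a lossy channel was written earlier, so the channel carries information forward in time, from sender to receiver. What is written to a gainy channel must be read later, so it carries information backward in time, from receiver to sender. A reliable channel does both. Regular tests at a channel end add one more route for information, and emptiness tests add none. These routes form the *flow graph* of the topology. We prove:

> Reachability is undecidable exactly when delays can be assigned to the channels so that, in one strongly connected component of the flow graph, some cycle ends later than it starts and another ends earlier than it starts.

The decidable topologies are $\mathbf F_{\omega^\omega}$-complete, except those in which no cycle can shift time at all, which are elementary. The classification of [CS08a] and the main theorem of [JKS15] are special cases, and neither is used in the proof. Both questions of [JKS15] are answered along the way (Corollary 3.7).

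All lower bounds come from one construction (Section 3). For the upper bounds (Sections 5–8) we do not reorder runs. We *enumerate* the events of a run in a convenient order and keep track of the times at which they really happen.

#### Related work

For reliable channels without tests, the decidable topologies are those without undirected cycles (see [LMP08]). Other classifications cover reliable channels with emptiness tests between processes that share discrete time [CHSS13], and mixtures of reliable fifo and bag channels [CHS14]. Regular tests are harmless when all channels are lossy [BS13], and gainy channels with tests are studied in [BMOSW12]. We know of no earlier classification that combines faulty channels with tests, or lossy channels with gainy ones.

Several ingredients have precedents. Section 5 extends the splitting along lossy channels of [CS08a], using the method of Valk and Jantzen [VJ85]. Lemma 7.1 replaces the fusion along essential channels of [CS08a]. Section 6 adapts the head-lossy runs, special messages and one-letter buffers of [JKS15]. The offers and requests of Section 7 resemble the blue and red indices of [KS15]. The encoding of ordered time stamps by words is familiar from data nets [LNORW08].

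## 2. Networks with tests

### 2.1. Topologies and systems

A *topology* $T$ has a finite set $P$ of *processes* and a finite set $\mathrm{Ch}$ of *channels*. A channel $c:p\to q$ has a sender $p$ and a receiver $q$, possibly equal. It is *reliable*, *lossy* or *gainy*, and in the last two cases it is called *faulty*. Each of its two ends is *blind*, *simple* or *regular*.

A *system* $S$ over $T$ has a finite message alphabet $M$ and, for each process, a finite automaton with initial and final states. Its transitions are called *rules*. A rule of $p$ carries one of the following actions:

- the empty action;
- a write $c!a$, where $a\in M$ and $p$ is the sender of $c$;
- a read $c?a$, where $a\in M$ and $p$ is the receiver of $c$;
- a test $c{:}L$, where $p$ holds an end of $c$.

A regular end may test any regular $L\subseteq M^*$, given by a deterministic automaton (DFA). A simple end may use only the *simple tests* $Z=\{\varepsilon\}$ and $N=M^+$. A blind end has no tests.

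### 2.2. Semantics

A configuration gives a state to each process and a word to each channel. A write appends a letter at the tail of the channel. A read removes the given letter from its head. A test $c{:}L$ can fire when the contents of $c$ belong to $L$.

Besides these rule steps, *errors* can occur at any moment. A letter may be deleted anywhere in a lossy channel, or inserted anywhere in a gainy channel. We write $u\sqsubseteq v$ when $u$ is a scattered subword of $v$.

### 2.3. Reachability problems

Following [JKS15], E-E-Reach$[T]$ asks whether a given system over $T$ has a run from initial states to final states that starts and ends with all channels empty. In G-G-Reach$[T]$, the initial and final contents of each channel range over given regular languages.

Our induction needs a third problem. In a system with *phases* $1,\dots,k$, some rules are numbered by a phase. A run is *accepting* if it goes from initial states and empty channels to final states and empty channels, and the numbers of its rules never decrease. Unnumbered rules and errors are unconstrained. Reach$[T]$ asks whether there is an accepting run.

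E-E-Reach is the case without numbers. G-G-Reach reduces to Reach with three phases: the senders write the initial contents, the system runs, and the receivers read the final contents. Errors in the first and last phase can be moved to the beginning and end of the second. So we prove lower bounds for E-E-Reach and upper bounds for Reach.

### 2.4. Two standard tools

The *mirror* of a topology reverses every channel and exchanges lossy with gainy. Each process keeps its test rights. The mirror of a system reverses all rules, test languages and phases, exchanges reads with writes, and exchanges initial with final states. Its accepting runs are those of the original system, read backward.

Let $R\subseteq\Gamma^*\times\Gamma^*$ be a rational relation and let $I,F\subseteq\Gamma^*$ be regular. A *lossy derivation* for $(R,I,F)$ is a sequence
$$u_0\sqsupseteq v_1\;R\;u_1\sqsupseteq v_2\;R\;\cdots\;R\;u_{J-1}\sqsupseteq v_J,\qquad u_0\in I,\quad v_J\in F.$$
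It is *perfect* if $u_j=v_{j+1}$ for all $j<J$.

**Fact 2.1.** *The existence of a lossy derivation is decidable and $\mathbf F_{\omega^\omega}$-hard. The existence of a perfect derivation is undecidable, even when $R$ is given by a letter-to-letter transducer.*

For decidability, let $X_0={\uparrow}F$ and $X_{i+1}=X_i\cup{\uparrow}R^{-1}(X_i)$, where $\uparrow$ is upward closure for $\sqsubseteq$. These sets are effectively regular and stabilize by Higman's Lemma, and one checks whether the limit meets $I$. Hardness is the Lossy Rewriting lower bound of [KS13], which refines [CS08b]. See [Sch16] for the class $\mathbf F_{\omega^\omega}$. For undecidability, take the step relation of a Turing machine on a tape padded with blanks.

## 3. Flow graphs and the hardness of reachability

### 3.1. The flow graph

The *flow graph* $G(T)$ is a directed multigraph on $P$ whose arcs are labelled by vectors in $\mathbb Z^{\mathrm{Ch}}$. We identify a channel with its unit vector. A channel $c:p\to q$ contributes the following arcs.

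| Kind of $c$ | Main arcs | Test arc if the sending end is regular | Test arc if the receiving end is regular |
|---|---|---|---|
| reliable | $p\xrightarrow{+c}q$ and $q\xrightarrow{-c}p$ | $p\xrightarrow{+c}p$ | $q\xrightarrow{-c}q$ |
| lossy | $p\xrightarrow{+c}q$ | $p\xrightarrow{+c}p$ | $p\xrightarrow{0}q$ |
| gainy | $q\xrightarrow{-c}p$ | $q\xrightarrow{0}p$ | $q\xrightarrow{-c}q$ |

Simple ends contribute nothing. By a *component* we mean a strongly connected component, and by a *cycle* of $G(T)$ a simple directed cycle, possibly a loop. The *signature* of a cycle is the sum of its labels.

The two main arcs of a reliable channel between distinct processes form a cycle with signature $0$. Every other cycle uses at most one arc from each channel. So all signatures have entries in $\{-1,0,1\}$. A signature is *mixed* if it has entries of both signs.

**Definition 3.1.** A component is *forward* if all its signatures are $\ge0$, and *backward* if all are $\le0$. It is *Post* if it has exactly one nonzero signature and this signature is mixed. A topology is *coherent* if each component is forward, backward or Post.

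For example, the UCS with reliable channel $r$ and lossy channel $l$, and no regular end, is Post with signature $l-r$. So is the variant in which $r$ is gainy. A single reliable channel with two regular ends has signatures $+r$ and $-r$, and is not coherent.

**Theorem 3.2.**
1. *If $G(T)$ has a nonzero signature, then E-E-Reach$[T]$ is $\mathbf F_{\omega^\omega}$-hard.*
2. *If $T$ is not coherent, then E-E-Reach$[T]$ is undecidable.*

Given *delays* $d\in\mathbb N^{\mathrm{Ch}}$, the *weight* of an arc is the scalar product of its label with $d$. In a coherent topology no component can contain cycles with weights of opposite signs. The converse also holds.

**Lemma 3.3.** *If $T$ is not coherent, there are delays for which some component has a cycle of positive weight and a cycle of negative weight.*

*Proof.* Take a component that violates Definition 3.1. If it has no mixed signature, it has nonzero signatures $x\ge0$ and $y\le0$, and $d=(1,\dots,1)$ works.

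Otherwise it has a mixed signature $x$ and another nonzero signature $y$. If $y=-x$, take any $d$ with $d\cdot x\ne0$. If not, $x$ and $y$ are linearly independent. Since $x$ is mixed, the hyperplane $d\cdot x=0$ meets the open positive orthant, and by independence it does so at a point with $d\cdot y\neq0$. At a suitable rational point nearby, $d\cdot x$ and $d\cdot y$ have opposite signs. Clear denominators. ∎

### 3.2. Simulating derivations

We fix delays $d$, a cycle $\gamma$ of weight $\lambda\ne0$, a process $\rho$ on $\gamma$, and a closed walk $\Omega$ from $\rho$ that begins with $\gamma$.

For part (1) of the theorem, take $\Omega=\gamma$. For part (2) we choose $\Omega$ of weight $0$, as follows. Lemma 3.3 gives cycles $\gamma,\gamma'$ in one component, with weights $\lambda>0$ and $-\lambda'<0$. Take a closed walk from $\rho$ that meets $\gamma'$, say of weight $\xi$, and an integer $t>|\xi|$. Combine $t\lambda'$ copies of $\gamma$, $\lambda\lambda'$ copies of this walk, and $(t+\xi)\lambda$ copies of $\gamma'$.

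Let $D$ be the sum of the absolute weights along $\Omega$. Given $(R,I,F)$ over $\Gamma$ with $R$ letter-to-letter, we build a system over $T$. Its messages are a separator $\diamond$ and two letters $a,\hat a$ for each $a\in\Gamma\cup\{\#\}$. We write $O_b=M^*bM^*$ and $NO_b=M^*\setminus O_b$.

Each process $x$ guesses a number $n_x>\max d$ and runs through $n_x$ *rounds*. Round $i$ consists of any number $\ell_x(i)\ge0$ of *data beats*, followed by one *closing beat*. In a beat, each active *port* of $x$ transmits one guessed letter. This is a letter of $\Gamma$ in a data beat, and $\#$ in a closing beat. The ports belonging to a channel $c:p\to q$ are as follows, where $n$ is the holder's own number of rounds.

| Port | Exists when | Holder | Actions transmitting $a$ | Active rounds |
|---|---|---|---|---|
| put | always | $p$ | $c!\diamond$, $c!a$ | $1,\dots,n-d_c$ |
| get | always | $q$ | $c?\diamond$, $c?a$ | $d_c+1,\dots,n$ |
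| head | not gainy, sending end regular | $p$ | $c{:}{\diamond}M^*$, $c{:}aM^*$ | $d_c+1,\dots,n$ |
| tail | not lossy, receiving end regular | $q$ | $c{:}M^*{\diamond}$, $c{:}M^*a$ | $1,\dots,n-d_c$ |
| flag | lossy, receiving end regular | $p$ | $c!\hat a$ | all |
| spot | lossy, receiving end regular | $q$ | $c{:}NO_{\hat a}$, $c{:}O_{\hat a}$ | all |
| flag | gainy, sending end regular | $q$ | $c?\hat a$ | all |
| spot | gainy, sending end regular | $p$ | $c{:}O_{\hat a}$, $c{:}NO_{\hat a}$ | all |

Within a beat, every process performs its actions according to one global order. The channels are taken one after another, and on each channel the actions come in the order

put, tail, put, tail, head, get, head, get, spot, flag, spot.

The *block* of a port in round $i$ is the word it transmits in the data beats of that round. Each arc of $G(T)$ has a *source port*, held by its origin, and a *target port*, held by its destination:

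| Arc | main $+c$ | test $+c$ | main $-c$ | test $-c$ | test $0$ |
|---|---|---|---|---|---|
| Source, target | put, get | put, head | get, put | get, tail | flag, spot |

A process on $\gamma$ has an *input*, the target port of the arc entering it, and an *output*, the source port of the arc leaving it. We impose two constraints on the guesses, both checked in the finite control.

- A process $x\ne\rho$ on $\gamma$ transmits the same letters on its input and its output whenever both are active.
- The process $\rho$ selects rounds $i_j=i_0+j\lambda$ for $0\le j\le J$, with $J\ge1$, all in the interval $(D,n_\rho-D]$. Let $v_j$ and $u_j$ be its input and output blocks in round $i_j$. It checks that $u_0\in I$, that $v_j\,R\,u_j$ for $0<j<J$, and that $v_J\in F$.

**Claim 3.4.** *If there is a perfect derivation, the system has an accepting run.*

*Proof.* Let all processes run in lockstep, following the global order, with the same large number of rounds and $|u_0|$ data beats per round. On each channel $c$, the ports put and tail in round $i$ carry the same block as get and head in round $i+d_c$. The ports flag and spot carry equal blocks.

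For $j<J$, put $u_j$ on the arcs of $\gamma$, in the rounds obtained by starting from $i_j$ and adding the successive weights. Put one fixed word in all other blocks. The arcs of $\gamma$ belong to distinct channels, so these choices do not conflict.

A letter $\hat a$ is lost just after it is spotted on a lossy channel, and is inserted at the head just before it is spotted on a gainy one. No other errors occur. Then every read and test succeeds and both constraints hold. ∎

**Claim 3.5.** *In an accepting run, the whole word transmitted by the target port of an arc is a subword of the one transmitted by its source port.*

*Proof.* For a main arc $+c$ there are no insertions, so everything read was written. For a main arc $-c$ there are no losses and the channel ends empty, so everything written is read.

Without insertions, messages reach the head in the order of writing. The head port sees a $\diamond$ between any two letters that it transmits, so these letters are distinct messages, in the order of writing. Similarly, without losses, the letters transmitted by the tail port are distinct messages, and they are read in that order.

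Finally, between the two tests by which the spot port transmits $a$, the flag port must have written $\hat a$ (lossy case) or read $\hat a$ (gainy case). ∎

**Claim 3.6.** *In an accepting run, the blocks $u_j,v_j$ form a lossy derivation. If $\Omega$ has weight $0$, the derivation is perfect.*

*Proof.* Consider an arc from $x$ to $y$ of weight $w$. Its source port transmits $n_x-|w|$ letters $\#$, and its target port transmits $n_y-|w|$. By Claim 3.5, $n_y\le n_x$. Hence all processes in the component of $\rho$ have the same number $n$ of rounds.

On an arc of this component, the embedding of Claim 3.5 must therefore match the letters $\#$ one to one. So, whenever $1\le i,\,i+w\le n$, the target block in round $i+w$ is a subword of the source block in round $i$. In particular,
$$\ell_y(i+w)\le\ell_x(i).\tag{1}$$

Follow $\Omega$ from round $i_j$, where $j<J$. By the choice of $D$ we stay within rounds $1,\dots,n$. The initial part $\gamma$ gives $v_{j+1}\sqsubseteq u_j$. If $\Omega$ has weight $0$, it returns to round $i_j$ of $\rho$, so every instance of (1) along it is an equality. Then $|v_{j+1}|=|u_j|$, and $v_{j+1}=u_j$. ∎

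*Proof of Theorem 3.2.* Part (2) follows from Claims 3.4 and 3.6 and Fact 2.1.

For part (1), take any rational instance $(R,I,F)$. Replace $I$ by its downward closure, and $R$ by $R$ followed by $\sqsupseteq$. This preserves the existence of a lossy derivation, and now a lossy derivation exists only if a perfect one does.

Next take a transducer for $R$ that reads and writes at most one letter per transition. Replace each empty input or output by a new letter $\square$, add a loop $(\square,\square)$ on every state, and allow $\square$ anywhere in the words of $I$ and $F$. Erasing $\square$ maps lossy derivations of the new instance to lossy derivations of the old one. A perfect derivation of the old instance lifts step by step to the new one: two paddings of a word can be made equal by inserting more letters $\square$, and the same insertions can be made in all related words.

The new instance is letter-to-letter, and Claims 3.4 and 3.6 complete the reduction. ∎

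**Corollary 3.7.** *For the UCS topology, regular tests at any one of the four channel ends make E-E-Reach undecidable. So do the occurrence tests $O_a,NO_a$, used only by the receiver and only on the lossy channel.*

*Proof.* A regular end adds one of $+r,-r,+l$ to the signature $l-r$. When this end is the receiving end of $l$, the construction uses only the tests of the spot port. ∎

The case of the sending end of $r$ is [JKS15, Theorem 3.1]. The second sentence answers both questions in the conclusion of that paper.

## 4. The classification and the plan of its proof

**Theorem 4.1.** *Let $T$ be a topology. The problems E-E-Reach$[T]$, G-G-Reach$[T]$ and Reach$[T]$ are*

1. *elementary, if every cycle of $G(T)$ has signature $0$;*
2. *$\mathbf F_{\omega^\omega}$-complete, if $T$ is coherent and some signature is nonzero;*
3. *undecidable, if $T$ is not coherent.*

*A single algorithm decides them for all coherent topologies.*

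The flow graph does not distinguish simple ends from blind ones, which gives:

**Corollary 4.2.** *Allowing emptiness and nonemptiness tests at every blind end never changes the class of a topology.*

The class can be computed in polynomial time (Remark 6.2).

Theorem 3.2 gives the lower bounds. The upper bounds take four steps.

1. Section 5 reduces Reach to strongly connected topologies. This is where phases are needed.
2. Section 6 turns a strongly connected coherent system into a *basic network*, in which simple tests and faulty channels between distinct processes have been replaced by synchronizations.
3. Section 7 reduces reachability for basic networks to the existence of lossy derivations.
4. Section 8 bounds the length of a shortest accepting run.

## 5. Reducing to strongly connected topologies

Suppose $G(T)$ has several components. Let $B$ be one that no arc leaves, and let $A=P\setminus B$. A channel with one end in each set is *crossing*. It is either a lossy channel from $A$ to $B$ or a gainy channel from $B$ to $A$. Its *owner* is the process at its end in $A$.

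Let $T_B$ be the restriction of $T$ to $B$. Let $T_A$ be the restriction to $A$, with one addition: a crossing channel whose owner's end is regular becomes a channel of the same kind from the owner to itself, with both ends regular. The components of $T_A$ and $T_B$ are those of $T$, with the same nonzero signatures.

**Proposition 5.1.** *Reach$[T]$ is decidable with oracles for Reach$[T_A]$ and Reach$[T_B]$.*

The rest of this section proves the proposition. Fix a system $S$ over $T$.

### 5.1. Scripts

Call an action of a process of $B$ on a crossing channel a *visit*. By copying rules we may assume that every rule performing a visit is numbered. A *script* is a word of pairs (visit, phase) with nondecreasing phases.

Treating visits as empty actions turns the processes of $B$ into a system over $T_B$. Let $\mathcal L$ be the set of scripts of its accepting runs.

Say that $A$ *tolerates* a script $w$ if the processes of $A$, with all their channels including the crossing ones, have an accepting run during which exactly the visits of $w$ are executed, in order and in their phases. Two runs with the same script can be merged phase by phase between consecutive visits. Hence $S$ has an accepting run if and only if $A$ tolerates some $w\in\mathcal L$.

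If $A$ tolerates a script, it tolerates all its subwords. Indeed, an omitted read is replaced by a loss, an omitted write by an insertion, and an omitted test by nothing. It therefore suffices to compute a finite set $W\subseteq\mathcal L$ with $\mathcal L\subseteq{\uparrow}W$, and to decide whether a given script is tolerated.

Both tasks use the following way of *reserving phases* for a script $o_1\cdots o_r$. A phase that occurs $s$ times in the script is split into $2s+1$ consecutive phases. The second, fourth, … of these are reserved for the corresponding letters $o_j$. The rules of the old phase are copied into each of the unreserved ones. The phase reserved for $o_j$ contains only rules of one process that perform the visit $o_j$, and this process checks that it uses exactly one of them.

### 5.2. Computing the set $W$

Suppose $w_1,\dots,w_i\in\mathcal L$ have been found. The words containing none of them as a subword are recognized by the DFA that matches each $w_j$ greedily. Its only cycles are self-loops. So its language is a finite union of *patterns*
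$$\Lambda_0^*\,o_1\,\Lambda_1^*\cdots o_r\,\Lambda_r^*,\qquad r\le|w_1|+\dots+|w_i|,$$
where the $\Lambda_j$ are sets of letters. We may discard the patterns in which $o_1\cdots o_r$ is not a script.

Whether $\mathcal L$ meets a pattern is an instance of Reach$[T_B]$. Reserve phases for $o_1\cdots o_r$, and in an unreserved phase that follows exactly $j$ reserved ones, keep only the visits in $\Lambda_j$.

If $\mathcal L$ meets no pattern, we take $W=\{w_1,\dots,w_i\}$. Otherwise we find an accepting run by enumeration and let $w_{i+1}$ be its script. No $w_j$ embeds in a later one, so the procedure stops by Higman's Lemma.

### 5.3. Deciding whether a script is tolerated

Reserve phases for $w$, and let the owners perform its visits themselves, by loops added to all their states. Each crossing channel is now used by its owner alone. If the owner's end is regular, this is allowed by $T_A$.

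Otherwise the next lemma, or its mirror for a gainy channel, gives a computable bound on the capacity that is needed. The channel, with its errors, can then be stored in the owner's finite control. This yields an instance of Reach$[T_A]$ and finishes the proof of Proposition 5.1.

**Lemma 5.2.** *Consider an accepting run and a lossy channel $c$. Suppose that, apart from writes and simple tests, $c$ undergoes $r$ operations, each a read or a test by a DFA with at most $m\ge1$ states. Then there is an accepting run with the same sequence of rules in which $c$ never holds more than $(2r+1)m^r+1$ messages.*

*Proof.* When $c$ is nonempty, call *last* the message in it that will leave it latest, by a read or a loss. A message that is present and not last never becomes last.

List, in the order of writing, the messages that are present at one or more of the $r$ operations. Mark those that are read by one of these operations or are last at one of them. At most $2r$ messages are marked.

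Run the product of the DFAs on this list, letting each DFA advance only on the messages present at its own test. Cut loops of this computation out of the unmarked stretches. This keeps fewer than $(2r+1)m^r$ messages and preserves the final state of each DFA.

Now change the run by losing each message as soon as it is neither kept nor last. After these losses, $c$ is empty exactly when it was empty before, so simple tests are unaffected. At each of the $r$ operations the last message is a kept one. So $c$ then holds exactly the kept messages that it held before, and the operation succeeds. At any moment, $c$ holds only kept messages, the last message, and at most one more. ∎

## 6. Reducing strongly connected systems to basic networks

Let $T$ be coherent and strongly connected. Mirroring keeps the arcs of the flow graph and negates their labels. So we may assume that $T$ is forward or Post.

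### 6.1. The shape of the topology

**Lemma 6.1.**
1. *If $T$ is forward, it has no gainy channel. Moreover, for each reliable $c:p\to q$, the receiving end is not regular, and there is a set $A_c$ with $p\in A_c$ and $q\notin A_c$ such that the only arc leaving $A_c$ is the main arc $+c$.*
2. *If $T$ is Post, it has no regular end and no channel from a process to itself. Moreover, there is a faulty channel $c_0$ such that the other channels form an undirected forest.*

*Proof.* (1) Every arc lies on a cycle. A gainy channel, a reliable channel with a regular receiving end, or a reliable channel with $p=q$ would thus give a signature with a negative entry. Let $A_c$ be the set of processes reachable from $p$ without the main arc $+c$. If it contained $q$, a simple path from $p$ to $q$ followed by the arc $-c$ would give such a signature too.

(2) Let $x$ be the nonzero signature. Since $x$ is mixed, no loop is labelled $\pm c$. An arc labelled $0$ is parallel to the main arc of a faulty channel $c$. Closing these two arcs by the same simple path gives signatures $y$ and $y\pm c$, with $y_c=0$. The second equals $x$, so the first is $0$, and $x$ is not mixed. This contradiction proves the first assertion.

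Let $\gamma$ be a cycle with signature $x$. It contains a faulty channel $c_0$, since otherwise its reversal would have signature $-x$. Every faulty channel lies on a cycle with nonzero signature, and hence on $\gamma$.

Suppose that an undirected cycle of channels avoids $c_0$. If all its channels are reliable, it can be oriented, giving a nonzero signature that vanishes at $c_0$. Otherwise it shares a channel with $\gamma$ without being contained in $\gamma$. It then contains a path outside $\gamma$ that joins two distinct vertices of $\gamma$. This path is reliable, so it can be traversed in either direction. Together with the part of $\gamma$ between its endpoints that avoids $c_0$, it again gives a nonzero signature that vanishes at $c_0$. Both cases contradict $x_{c_0}\ne0$. ∎

In case (2) we may assume, by mirroring, that $c_0$ is lossy.

**Remark 6.2.** An arc labelled $-c$ from $q$ to $p$ gives a negative entry to some signature exactly when $q$ is reachable from $p$ without the main arc $+c$. So being forward, or backward, is a matter of graph reachability.

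A component that is neither is Post exactly when the channels contributing its arcs have no regular end and form a forest plus one faulty channel. The proof above shows necessity. Conversely, there is then at most one undirected cycle, and it can be traversed in at most one direction. Hence the class of a topology is computable in polynomial time.

### 6.2. Basic networks

A *basic network* has processes, rules and phases as before. It uses three kinds of devices.

- A *pipe* is a reliable channel between distinct processes, with blind ends. Some of its letters are *urgent*. An urgent letter can only be written to the empty pipe, and it is read in the same step.
- A *store* is a lossy channel from a process to itself, with regular tests.
- A *signal* has an *emitter* and a *listener*, which are distinct processes. A rule of the emitter, other than a write to a pipe, may *emit* one signal in addition to its action. A rule of the listener may *await* the signal, and then does nothing else. An awaiting rule fires only in the same step as an emitting rule, called its *partner*. An emitting rule may also fire without a partner.

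In addition, a pipe $c:p\to q$ may have a *probe*. This is a signal from $q$ to $p$, emitted by rules with the empty action. Each rule that awaits it is guarded by a regular test on $c$.

We need two types of basic networks.

- **Type F.** For each pipe $c:p\to q$ there is a set $A_c$ of processes with $p\in A_c$ and $q\notin A_c$. No other pipe has exactly one end in $A_c$, and no signal goes from $A_c$ to its complement.
- **Type P.** The pipes form an undirected forest, and there are no stores and no probes. All signals have the same emitter and the same listener.

**Proposition 6.3.** *From a system $S$ over $T$ one can construct a basic network, of type F if $T$ is forward and of type P if $T$ is Post. Each of its rules is either a copy of a rule of $S$ or an unnumbered auxiliary rule. When auxiliary rules are erased, its accepting runs have the same rule sequences as those of $S$.*

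The construction has two stages.

### 6.3. Eliminating faulty channels between processes

*The forward case.* A lossy channel from a process to itself is already a store. A lossy channel $c:p\to q$ with $p\neq q$ becomes a store of $p$. For each action $\alpha$ of $q$ on $c$ we introduce a signal from $p$ to $q$. Every state of $p$ gets an auxiliary loop that performs $\alpha$ and emits this signal. The rules of $q$ await the signal instead of performing $\alpha$. When such a loop fires without a partner, it amounts to a loss or has no effect. So the simulation is exact.

*The Post case.* On a lossy channel with only simple tests, we may assume that losses occur at the head. To see this, leave lost messages in place and delete each one as soon as it reaches the head. After these deletions the channel is empty exactly when it was empty before, and it has the same head.

We can therefore make every lossy channel other than $c_0$ reliable, giving its receiver auxiliary loops that read any letter. By the mirror argument, we can make every gainy channel reliable, giving its sender auxiliary loops that write any letter.

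The channel $c_0:p\to q$ becomes a reliable channel from $p$ to a new one-state process $o$, with simple ends. For each action $\alpha$ of $q$ on $c_0$, the process $o$ has an auxiliary loop that performs $\alpha$ and emits a signal. As before, $q$ awaits this signal instead of performing $\alpha$. The process $o$ also has auxiliary loops that read any letter. The reliable channels now form a forest.

### 6.4. Eliminating tests on reliable channels

Each reliable channel becomes a pipe with a new letter $\bullet$ and two urgent letters $z_1,z_2$. The sender keeps a buffer $b\in M\cup\{\varepsilon\}$, and the receiver keeps a bit $f$. In initial and final states, $b=\varepsilon$ and $f=0$. When the pipe holds $x$, we maintain the invariant
$$\bullet^f\,x\,b\ \in\ (\bullet M)^*.$$
The simulated contents are $\pi(xb)$, where $\pi$ erases the new letters.

| Process | Simulated action | Condition | Effect |
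|---|---|---|---|
| sender | write $a$ | $b=\varepsilon$ | write $\bullet$, set $b:=a$ |
| sender | auxiliary | $b=a\in M$ | write $a$, set $b:=\varepsilon$ |
| sender | test $N$ | $b\ne\varepsilon$ | none |
| sender | test $Z$ | $b=\varepsilon$ | write $z_1$ |
| sender | other test $L$ | none | await the probe, with guard $\pi(x)b\in L$ |
| receiver | auxiliary | $f=0$ | read $\bullet$, set $f:=1$ |
| receiver | read $a$ | $f=1$ | read $a$, set $f:=0$ |
| receiver | test $N$ | $f=1$ | none |
| receiver | test $Z$ | $f=0$ | read $z_2$ |

In every state, the sender has an auxiliary loop writing $z_2$, and the receiver has one reading $z_1$. If the sending end is regular, the receiver also has an auxiliary loop emitting the probe. A rule that emitted a signal still does so after translation.

Every step preserves the invariant. By the invariant, each successful read or test is correct for the simulated contents.

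Conversely, we can simulate a run as follows. The receiver reads $\bullet$ as soon as it can. The sender empties its buffer only just before its next simulated write, or just before the buffered letter is read. Then, between simulated steps, nonempty contents imply $b\ne\varepsilon$ and $f=1$. Empty contents imply $x=b=\varepsilon$ and $f=0$. So every test of the original run can be performed.

By Lemma 6.1, the resulting network has the required type. In the forward case, note that every signal follows an arc of $G(T)$. This proves Proposition 6.3.

## 7. Reducing basic networks to lossy derivations

### 7.1. Schedules

Fix an accepting run of a basic network. An *event* is an occurrence of a rule in it. The $j$th write to a pipe and the $j$th read from it together form a *unit*. Every other event is a unit by itself. A *schedule* is a linear order of the units that respects the order of the events of each process.

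A schedule need not describe a run, since it may separate partners.

**Lemma 7.1.** *In type P, every accepting run has a schedule. In type F, it has a schedule in which each awaiting event comes after its partner.*

*Proof.* Form a directed graph on the events, with the following edges:

- a *process edge* from each event to every later event of the same process;
- edges $w_j\to r_j$ and $r_j\to w_j$ between the $j$th write and the $j$th read of each pipe, the second being called a *back edge*;
- in type F only, an edge to each awaiting event from its partner.

It suffices to show that the graph obtained by contracting the units is acyclic. Only process edges leave an awaiting event. So a cycle of the contracted graph would give a closed walk that contains a process edge. Take such a walk with the fewest back edges.

Positions in the run increase along process edges, and can decrease only along back edges. So the walk contains a back edge $r_i\to w_i$, for some pipe $c:p\to q$.

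In type P, let $A_c$ be the part of the forest that stays connected to $p$ when $c$ is removed. In both types, the only edges that lead out of the events of $A_c$ are the edges $w_j\to r_j$ of $c$. Hence the walk has a segment
$$r_i\to w_i\xrightarrow{\ \sigma\ }w_j\to r_j,$$
where $\sigma$ is a possibly empty walk. There are three cases.

- If $j>i$, replace the segment by the process edge $r_i\to r_j$.
- If $j<i$, close $\sigma$ by the process edge $w_j\to w_i$.
- If $j=i$, both $\sigma$ and the walk with the segment removed are closed, and one of them contains a process edge.

In each case we obtain a closed walk with a process edge and fewer back edges, a contradiction. ∎

### 7.2. Following a schedule with time stamps

We now define a machine that executes one unit at a time and guesses when its events really occur. Times are rationals in $[0,k]$, and phase $i$ corresponds to the interval $(i-1,i)$. For each pipe $c$ with a probe, fix a morphism $h_c$ into a finite monoid that recognizes all the guards on $c$.

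A *frontier* consists of:

- a state and a time, called its *clock*, for each process;
- the contents of each store;
- a finite set of *tokens*, at distinct non-integer times.

A token is an *offer* or a *request* for a signal. An offer for the probe of $c$ also carries a *value* in the monoid of $h_c$. There are no requests for probes.

The *points* of a frontier are the integers $0,\dots,k$, the clocks, and the times of the tokens. Any other time is *new*. An *initial* frontier has initial states and all clocks at $0$. A *final* frontier has final states. Both have empty stores and no tokens.

A *move* executes either a write and a read of the same letter on the same pipe, or a single rule that neither writes to nor reads from a pipe. Its *main rule* is the read, or the single rule. The move proceeds as follows.

1. The main rule gets a time $t$.
   - If it awaits a signal, it either removes an offer for that signal and takes its time, or takes a new time and leaves a request there.
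   - If it emits a signal, it either removes a request for that signal and takes its time, or takes a new time and may leave an offer there.
   - Otherwise it takes a new time.
2. The write to a pipe, if there is one, gets time $t$ if its letter is urgent, and a new time smaller than $t$ if not.
3. The time of each rule must exceed the clock of its process, and must lie in the interval of its phase if the rule is numbered. The clock is set to this time. States and stores are checked and updated as usual.
4. An offer for the probe of $c$ is created with value $1$. A move that transfers a letter $a$ on $c$ multiplies the values of all such offers on the right by $h_c(a)$. A rule may remove such an offer only if the value satisfies its guard.

The machine also has *errors*. It may lose a letter from a store, drop an offer, or add a request at a new time. A *computation* is a sequence of moves and errors from an initial frontier to a final one.

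**Lemma 7.2.** *A computation with $n$ moves yields an accepting run with at most $2n$ events.*

*Proof.* Moves and errors depend only on the relative order of the points. Since the rationals are dense, we may assume that each new time differs from all times used before. Sort the executed rules by time.

Each process performs its rules in the order of the computation. So states and stores evolve correctly, with the same losses. Phases never decrease.

Two rules share a time only if they transfer an urgent letter, or if one leaves a token that the other removes. We let rules with equal times form one step. Every awaiting rule has a partner: it either removed an offer, or left a request, and only an emitting rule can remove a request.

On each pipe, the $j$th write and the $j$th read belong to the same move. So they carry the same letter, and the write is not later than the read. If the letter is urgent they are simultaneous, and all earlier letters have already been read.

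Finally, consider a probe of $c$ that is emitted after $i$ reads on $c$ and awaited after $j$ writes. At their common time, the pipe holds its letters number $i+1,\dots,j$. These are exactly the letters transferred while the offer existed. So the guard holds. ∎

**Lemma 7.3.** *Suppose the network has an accepting run. In type F there is a computation without requests, whose only errors are losses from stores. In type P there is a computation without errors in which no frontier has both offers and requests.*

*Proof.* Give the steps of the run increasing non-integer times that agree with their phases. Execute the units in the order given by Lemma 7.1, at these times. Perform the same losses from each store, between the same operations of its process.

Of two partners, the one scheduled first leaves a token, and the other removes it. An emitting event without a partner leaves no token. As in the previous proof, the value of a probe offer, when it is removed, is the image of the contents of the pipe at its time. So all moves are legal.

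In type F the emitting partner always comes first, so there are no requests.

In type P, let $(e_1,s_1),(e_2,s_2),\dots$ be the pairs of emitting and awaiting partners, in the order of the run. All $e_j$ belong to one process, and all $s_j$ to another. So a prefix of the schedule contains exactly $e_1,\dots,e_\alpha$ and $s_1,\dots,s_\beta$, for some $\alpha$ and $\beta$. The tokens are then all offers if $\alpha\ge\beta$, and all requests if $\alpha\le\beta$. ∎

### 7.3. Encoding frontiers by words

The *code* of a frontier has three parts, over disjoint alphabets:

1. the states, written in binary with a fixed length;
2. the contents of the stores, each followed by a separator;
3. one letter for each point, in increasing order, recording whether the point is an integer and which clocks and token are there.

The codes form a regular language. A move changes the first part, performs at most one store operation, alters boundedly many letters of the third part, and relabels probe offers letter by letter. Its conditions on the order of points can be checked by a finite automaton. So moves define a rational relation on codes.

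Let $R^+$ be the restriction of this relation to frontiers without requests, and $R^-$ its restriction to frontiers without offers.

All codes have the same numbers of bits, separators, integer points and clocks. So if one code is a subword of another, the two differ only by store letters and by points that carry just a token. This has two consequences.

- A lossy derivation for $R^+$ between request-free codes is a sequence of moves and errors.
- If there are no stores, a lossy derivation for $(R^-)^{-1}$ between offer-free codes, *read backward*, is a sequence of moves and errors. Deleted letters become added requests.

**Proposition 7.4.** *Reachability is decidable for basic networks of types F and P.*

*Proof.* In type F, Lemmas 7.2 and 7.3 show that there is an accepting run if and only if $R^+$ has a lossy derivation from an initial code to a final one. This is decidable by Fact 2.1.

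In type P there are finitely many token-free codes. Draw an edge from $x$ to $y$, both token-free, if there is a lossy derivation from $x$ to $y$ for $R^+$, or from $y$ to $x$ for $(R^-)^{-1}$. This finite graph is computable by Fact 2.1.

A path from an initial code to a final one gives a computation, and hence an accepting run. Conversely, cut the computation of Lemma 7.3 at its token-free frontiers. A move adds or removes at most one token, so each piece involves only offers or only requests. Each piece therefore gives an edge. ∎

Propositions 5.1, 6.3 and 7.4, with an induction on the number of components, give one algorithm that decides Reach$[T]$ for all coherent $T$.

## 8. Bounding the length of runs

Fix a coherent topology $T$. For a system $S$ that has an accepting run, let $\mu(S)$ be the least number of rule steps in such a run.

Whether a given sequence of rules can be completed by errors to an accepting run is decidable in elementary time. One computes, step by step, an automaton for the possible contents of each channel. It therefore suffices to bound $\mu(S)$.

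### 8.1. The elementary case

Suppose all signatures are $0$. If $T$ is strongly connected, it has no faulty channel and no regular end. Its basic network is then of type F and has only pipes.

Take an accepting run and a schedule. If the tuple of states is the same at two places in the schedule, delete the units between them. The remaining events, in their original order, still form an accepting run. Indeed, each process follows a path of its automaton, and each pipe loses only whole write–read pairs. So the rule sequence of every accepting run has an accepting subsequence of elementary length.

In general, apply this to the component $B$ of Section 5. The minimal scripts of $\mathcal L$ are then produced by runs of elementary length. So the instances of Reach$[T_A]$ built in Section 5.3 have elementary size. By induction on the number of components, $\mu(S)$ is elementary in $|S|$. This proves Theorem 4.1(1).

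### 8.2. The general case

We use the fast-growing functions with the conventions of [SS11]:
$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_{\alpha+\omega^{i+1}}(x)=F_{\alpha+\omega^i(x+1)}(x).$$
Put $\Phi_e=F_{\omega^e}$, so that $F_{\omega^\omega}(x)=\Phi_{x+1}(x)$. These functions are increasing, and on positive arguments
$$\Phi_e\circ\Phi_e\ \le\ F_{\omega^e+1}\ \le\ F_{\omega^e\cdot2}\ \le\ \Phi_{e+1}.\tag{2}$$

A sequence of words is *bad* if no word embeds in a later one. We use the following length bound [SS11, Section 5]. Let $g$ satisfy $g(x+1)>g(x)>x$. A bad sequence $w_0,w_1,\dots$ over $p\ge2$ letters with $|w_i|<g^i(n)$ has length at most $f_{\omega^{p-1}}((p-1)n)$. Here $f_\alpha$ is defined like $F_\alpha$, starting from $f_0(x)=x\,g(x)$.

**Lemma 8.1.** *Let $e,n\ge1$. If $w_0,\dots,w_{L-1}$ is a bad sequence over at most $e$ letters with $|w_i|<\Phi_e^i(n)$, then $L\le\Phi_e^L(n)\le\Phi_{e+4}(n)$.*

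*Proof.* Take $g=\Phi_e$ and $p=e+2$. Then $f_0\le\Phi_{e+1}$, and by induction $f_\alpha\le F_{\omega^{e+1}+\alpha}$ for all $\alpha\le\omega^{e+1}$. By (2),
$$L\le\Phi_{e+2}((e+1)n)\le\Phi_{e+3}(n).$$
Finally, $\Phi_e^L(n)\le F_{\omega^e+1}(\max(L,n))\le\Phi_{e+4}(n)$. ∎

The *width* of $S$ is $|M|$ plus the total size of the DFAs of its distinct test languages. It does not depend on the numbers of states and phases. Call a quantity *moderate* if it is at most $\Phi_e(|S|)$, where $e$ is an elementary function of the width, and this function depends only on $T$. Elementary bounds are moderate. By (2), moderate bounds can be added, multiplied and composed.

**Lemma 8.2.** *The number $\mu(S)$ is moderate.*

*Proof.* Suppose first that $T$ is strongly connected. The alphabet of codes has size elementary in the width, because states are written in binary and all integer points have the same mark. The automata and transducers of Section 7.3 have at most $n$ states, with $n$ elementary in $|S|$. We may assume that each transition reads and writes at most one letter.

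Consider a lossy derivation of minimal length $J$. By cutting loops in the automaton for the target set, we may assume $|v_J|<n$. Now proceed backward. In the transducer computation on $(v_j,u_j)$, cut the loops that produce no letter of a fixed occurrence of $v_{j+1}$ in $u_j$. This gives $|v_j|\le n(|v_{j+1}|+1)$.

The sequence $v_J,\dots,v_1$ is bad, since an embedding would shorten the derivation. So $J$ is moderate by Lemma 8.1. In type P we concatenate an elementary number of such derivations. By Lemma 7.2, $\mu(S)$ is moderate.

Now suppose that $T$ has several components, and use the notation of Section 5. Take each script $w_{i+1}$ from a run with the fewest rule steps in the corresponding instance of Reach$[T_B]$. This instance has no greater width than $S$, and its size is elementary in $|S|+|w_1|+\dots+|w_i|$.

Let $n_i$ be $(i+1)|S|$ plus the total length of the first $i$ of these runs. By the strongly connected case, $n_{i+1}\le\Phi_e(n_i)$, with $e$ elementary in the width.

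Write each script as a word of visits, with $k-1$ separators between its phases. The scripts then form a bad sequence over an alphabet whose size is elementary in the width. By Lemma 8.1, all the $n_i$ are moderate.

Hence the instances of Reach$[T_A]$ have moderate size, and again no greater width than $S$. By induction their shortest accepting runs have moderate length. Merging one of them with the corresponding run of $B$ proves the lemma. ∎

Since $\Phi_e(|S|)\le F_{\omega^\omega}(|S|+e)$, exhaustive search decides Reach$[T]$ in time elementary in $F_{\omega^\omega}(|S|+e)$, with $e$ elementary in $|S|$. This places the problem in $\mathbf F_{\omega^\omega}$ [Sch16] and completes the proof of Theorem 4.1.

## 9. Conclusion

For networks of reliable, lossy and gainy channels, the status of reachability is determined by the cycles of the flow graph. A component is decidable when all its cycles run forward in time, when all run backward, or when it has a single nonzero signature, as in Post's Embedding Problem. Emptiness and nonemptiness tests have no effect on this classification. Regular tests at a channel end count as one additional arc.

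Two questions remain open here:

1. How does the classification extend to networks that also have bag channels? The case of reliable channels without tests is settled in [CHS14].
2. What is the exact complexity of each topology in the elementary class? Our bound is a tower of exponentials whose height grows with the number of components.
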